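\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{{\triangleright}}
\newcommand{\ra}{{\triangleleft}}
\newcommand{\bra}{{\blacktriangleleft}}
\newcommand{\btl}{\blacktriangleleft}

\begin{document}

\title{A short proof of the braided Feng--Tsygan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC (2020): 16E40, 16T05, 18M15}
\centerline{Keywords: braided Hochschild homology, ribbon algebra,
braided Hopf algebra, bar resolution}

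\begin{abstract}
Hadfield and Kr\"ahmer identified the braided Hochschild homology of a Hopf
algebra with $\Tor$ over the algebra itself. We deduce their theorem from one
factorisation identity for a natural operator on the tensor product of a module
and a comodule. The argument needs no induction, and gives an isomorphism of
simplicial objects in any braided monoidal category.
\end{abstract}

\section{Introduction}

Hochschild homology in a braided monoidal category goes back to Baez \cite{baez},
who worked with algebras satisfying $\mu\Psi^2=\mu$. Akrami and Majid \cite{am}
lifted this restriction by equipping the algebra with a ribbon automorphism
$\sigma$. Hadfield and Kr\"ahmer \cite{hk} studied the resulting homology with
coefficients in a bimodule $M$. Their main theorem \cite[Theorem 4.2]{hk} concerns
a Hopf algebra $A$ with invertible antipode in the category of comodules of a
coquasitriangular Hopf algebra. It gives a natural isomorphism
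\begin{equation}\label{main}
H_n^{\Psi,\sigma}(A,M)\cong\Tor_n^A(R(M),\bC),
\end{equation}
where $R(M)$ is $M$ with an adjoint right action. This extends a result of Feng
and Tsygan \cite[Corollary 2.5]{ft}, and it underlies the computations in
\cite{hk} for the braided line, the braided plane and braided $SL(2)$. The only
proof that we know is the original one. It first checks by a braid computation
that $R(M)$ is a module. It then defines two sequences of maps recursively and
compares them with each other and with the faces in five further lemmas. Three of
these are inductions, one with a ten-line base case, and the last lemma is left to
the reader.

Here we prove (\ref{main}) in the same generality by a much shorter route. Instead
of working on $M\ot A^{\ot n}$ alone, we define an automorphism $\theta_{X,V}$ of
$X\ot V$ for every left module $X$ and every left comodule $V$. It is natural in
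both variables and satisfies
\[
\theta_{X,V\ot W}=(\theta_{X,V}\ot\id_W)\,\theta_{X\ot V,W}.
\]
The required chain isomorphism is $\theta_{M,A^{\ot n}}$. It commutes with all the
inner faces by naturality. The two outer faces take one line each: we use the
factorisation to split off the first or the last copy of $A$. That $R(M)$ is a
module is then a consequence of the proof.

The chain isomorphism itself is not new: it agrees with the recursively defined map
of \cite{hk} (Remark \ref{compare}). What we add is its description as a value of
$\theta$, and the verification that this allows. When the braiding is the flip, the
map is classical and can be checked on elements. See
\cite[Proposition 2.1]{bichon}, where the result is traced to
\cite[Section X.6]{ce}, and the appendix of \cite{malm} for symmetric monoidal
categories. For the flip and $\sigma=\id$, the operator $\theta_{X,V}$ is the
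familiar map $x\ot v\mapsto v_{(-1)}x\ot v_{(0)}$ from the theory of
Yetter--Drinfeld modules. Our factorisation has the shape of the axiom C2 for
braided module categories in \cite{shapiro}, and Lemma \ref{rho} is close to the
description of ribbon algebras by distributive laws due to B\"ohm and \c{S}tefan
\cite{bs}. Bichon and Nguyen \cite{bn} compare modules and bimodules over a braided
Hopf algebra. They obtain a related isomorphism of $\Ext$ groups taken inside the
comodule category, with no ribbon automorphism. We use none of these results.

Section \ref{prelim} fixes notation and states the two textbook facts about braided
Hopf algebras that we need. Section \ref{hoch} describes the Hochschild and bar
complexes, and contains the one computation that involves the ribbon axiom. In
Section \ref{hopf} we prove the theorem (Theorem \ref{ft}). Section \ref{examples}
gives examples, and corrects a dimension stated in \cite{hk} for braided $SL(2)$.
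Statement numbers in \cite{hk} refer to the arXiv text.

\section{Braided monoidal categories}\label{prelim}

\subsection{Ribbon algebras and Hopf algebras}

Let $\C$ be a monoidal category with unit object $\one$ and braiding
$\Psi_{V,W}:V\ot W\to W\ot V$. We omit the associativity and unit constraints, and
write composition as juxtaposition. The hexagon axioms then read
\begin{equation}\label{hex}
\Psi_{U\ot V,W}=(\Psi_{U,W}\ot\id)(\id\ot\Psi_{V,W}),\qquad
\Psi_{U,V\ot W}=(\id\ot\Psi_{U,W})(\Psi_{U,V}\ot\id).
\end{equation}
All structure maps below are morphisms in $\C$, so they pass through the braiding
by naturality. The case considered in (\ref{main}) is the category $\C(H)$ of right
comodules of a coquasitriangular Hopf algebra $H$ over $\bC$. Its tensor product is
that of the underlying vector spaces, so algebras and modules in $\C(H)$ are in
particular ordinary algebras and modules.

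Throughout, $(A,\mu,\eta)$ is an algebra in $\C$, and $\Psi$ without subscripts
means $\Psi_{A,A}$.

\begin{defn}[\cite{am}]
A ribbon automorphism of $A$ is an invertible morphism $\sigma:A\to A$ with
\begin{equation}\label{ribbon}
\sigma\mu=\mu(\sigma\ot\sigma)\Psi^2,\qquad \sigma\eta=\eta.
\end{equation}
\end{defn}

We call $A$ a bialgebra if it also carries a coalgebra structure $(\Delta,\e)$ for
which $\e$ is an algebra morphism and
\begin{equation}\label{bialg}
\Delta\mu=(\mu\ot\mu)(\id\ot\Psi\ot\id)(\Delta\ot\Delta),\qquad
\Delta\eta=\eta\ot\eta.
\end{equation}
It is a Hopf algebra if there is also an antipode $S:A\to A$, that is, a morphism
with $\mu(S\ot\id)\Delta=\eta\e=\mu(\id\ot S)\Delta$. The first fact that we quote
\cite{majid} is that an antipode satisfies
\begin{equation}\label{anti}
S\mu=\mu(S\ot S)\Psi,\qquad S\eta=\eta.
\end{equation}

\subsection{Modules and comodules}\label{modules}

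Left and right actions of $A$ are written $\la$ and $\ra$. If $X$ is a left module
and $Y$ is any object, we regard $X\ot Y$ as a left module via $\la\ot\id_Y$. With
this convention, the compatibility axiom for a bimodule $M$ says that
$\ra:M\ot A\to M$ is a morphism of left modules.

Left coactions are written $\delta_V:V\to A\ot V$. The second fact that we quote
\cite{majid} is that the left comodules of a bialgebra form a monoidal category,
with
\begin{equation}\label{tensor}
\delta_{V\ot W}=(\mu\ot\id\ot\id)(\id\ot\Psi_{V,A}\ot\id)(\delta_V\ot\delta_W),
\qquad \delta_\one=\eta.
\end{equation}
We give $A$ the coaction $\Delta$, and $A^{\ot n}$ the tensor product coaction. The
axioms (\ref{bialg}) then say exactly that $\mu$ and $\eta$ are morphisms of
comodules.

\section{Braided Hochschild homology}\label{hoch}

Fix a ribbon automorphism $\sigma$. For each left $A$-module $X$ put
\[
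\rho_X=\la(\sigma\ot\id)\Psi_{X,A}:X\ot A\to X.
\]
This is natural with respect to morphisms of left modules. By (\ref{hex}),
\begin{equation}\label{rhoXY}
\rho_{X\ot Y}=(\rho_X\ot\id_Y)(\id_X\ot\Psi_{Y,A}).
\end{equation}

For a bimodule $M$, let $C_n=C_n(A,M)=M\ot A^{\ot n}$. The faces
$d_j:C_n\to C_{n-1}$ are
\[
d_0=\ra\ot\id,\qquad
d_j=\id_{M\ot A^{\ot(j-1)}}\ot\mu\ot\id\quad(0<j<n),\qquad
d_n=\rho_{C_{n-1}},
\]
and the degeneracy $s_j:C_n\to C_{n+1}$, $0\le j\le n$, inserts $\eta$ after
$M\ot A^{\ot j}$. Thus $d_n$ braids the last factor to the front, applies $\sigma$
and acts on $M$, exactly as in \cite[Section 3.1]{hk}.

\begin{defn}
For $\C=\C(H)$, the braided Hochschild homology $H_*^{\Psi,\sigma}(A,M)$ is the
homology of $C_*(A,M)$ with differential $\sum_j(-1)^jd_j$.
\end{defn}

If $A$ is a bialgebra and $N$ is a right module, the bar construction $B_*(N)$ is
the simplicial object with $B_n(N)=N\ot A^{\ot n}$. Its inner faces and its
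degeneracies are given by the formulae above. Its first face $\tilde d_0$ applies
the action of $A$ on $N$, and its last face is $\tilde d_n=\id\ot\e$.

\begin{lemma}\label{rho}
We have $\rho_X(\id\ot\eta)=\id$ and
$\rho_X(\rho_X\ot\id)=\rho_X(\id\ot\mu\Psi^{-1})$.
\end{lemma}

\begin{proof}
The first identity holds because $\sigma\eta=\eta$. For the second, we move the
inner action through the braiding and use its associativity. We then apply
(\ref{hex}), (\ref{ribbon}) and naturality, in that order:
\begin{align*}
\rho_X(\rho_X\ot\id)
&=\la\,(\mu(\sigma\ot\sigma)\ot\id)\,\Psi_{A\ot X,A}\,(\Psi_{X,A}\ot\id)\\
&=\la\,(\mu(\sigma\ot\sigma)\Psi\ot\id)\,\Psi_{X,A\ot A}\\
&=\la\,(\sigma\mu\Psi^{-1}\ot\id)\,\Psi_{X,A\ot A}
=\rho_X(\id\ot\mu\Psi^{-1}).\qedhere
\end{align*}
\end{proof}

With $X$ fixed, we write
\[
\langle f\rangle=(\rho_X\ot\id)(\id_X\ot f):X\ot U\to X\ot V
\qquad\text{for } f:U\to A\ot V.
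\]
In this notation Lemma \ref{rho} gives, for any $g:V\to A\ot W$,
\begin{equation}\label{comp}
\langle\eta\ot\id\rangle=\id,\qquad
\langle g\rangle\langle f\rangle
=\big\langle(\mu\Psi^{-1}\ot\id)(\id_A\ot g)f\big\rangle.
\end{equation}

\section{Braided Hochschild homology of Hopf algebras}\label{hopf}

Now let $A$ be a Hopf algebra with invertible antipode. Following \cite{hk}, for a
bimodule $M$ we define
\begin{equation}\label{action}
\bra=\ra\,\big(\la(\sigma S^{-1}\ot\id)\Psi_{M,A}\ot\id\big)(\id\ot\Delta)
:M\ot A\to M.
\end{equation}

\begin{thm}\label{ft}
Let $A$ be a Hopf algebra in a braided monoidal category $\C$, with invertible
antipode and a ribbon automorphism $\sigma$, and let $M$ be an $A$-bimodule. Then
$R(M)=(M,\bra)$ is a right $A$-module, and there is an isomorphism of simplicial
objects $C_*(A,M)\cong B_*(R(M))$, natural in $M$. For $\C=\C(H)$ it induces
natural isomorphisms
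\[
H_n^{\Psi,\sigma}(A,M)\cong\Tor_n^A(R(M),\bC),\qquad n\ge0,
\]
where $A$ acts on $\bC$ through $\e$.
\end{thm}

For a left module $X$ and a left comodule $V$, define
\[
\theta_{X,V}=\langle\delta_V\rangle=(\rho_X\ot\id)(\id\ot\delta_V)
:X\ot V\to X\ot V.
\]
This is natural in $X$ because $\rho_X$ is, and natural in $V$ by the definition of
a comodule morphism. The unit and counit axioms give
\begin{equation}\label{units}
\theta_{X,\one}=\id,\qquad(\id\ot\e)\,\theta_{X,A}=\rho_X.
\end{equation}

\begin{lemma}\label{theta}
Let $X$ be a left module, and let $V$, $W$ be left comodules.
\begin{enumerate}
\item[(a)] $\theta_{X,V\ot W}=(\theta_{X,V}\ot\id_W)\,\theta_{X\ot V,W}$.
\item[(b)] $\theta_{X,V}$ is invertible, with inverse
$\langle(S^{-1}\ot\id)\delta_V\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\theta_{X,V}\ot\id=\langle\delta_V\ot\id\rangle$, and
$\theta_{X\ot V,W}=\langle(\Psi_{V,A}\ot\id)(\id\ot\delta_W)\rangle$ by
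(\ref{rhoXY}). By (\ref{comp}) their composite is $\langle f\rangle$, where
\[
f=(\mu\Psi^{-1}\ot\id\ot\id)\,\big((\id\ot\delta_V)\Psi_{V,A}\ot\id\big)\,
(\id\ot\delta_W).
\]
Naturality and (\ref{hex}) give
$(\id\ot\delta_V)\Psi_{V,A}=(\Psi\ot\id)(\id\ot\Psi_{V,A})(\delta_V\ot\id)$. The
crossing $\Psi$ cancels $\Psi^{-1}$, and what is left of $f$ is the coaction
(\ref{tensor}).

(b) For $h,k:A\to A$, (\ref{comp}) and coassociativity give
\[
\langle(k\ot\id)\delta_V\rangle\,\langle(h\ot\id)\delta_V\rangle
=\langle(p\ot\id)\delta_V\rangle,\qquad p=\mu\Psi^{-1}(h\ot k)\Delta.
\]
Let $(h,k)$ be $(S^{-1},\id)$ or $(\id,S^{-1})$. Then (\ref{anti}) and the antipode
axiom give $Sp=\mu(Sh\ot Sk)\Delta=\eta\e=S\eta\e$. Hence $p=\eta\e$, and both
composites equal $\langle\eta\ot\id\rangle=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ft}]
Put $\Theta_n=\theta_{M,A^{\ot n}}$. By Lemma \ref{theta}(b) these maps are
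invertible, and (\ref{action}) says that
\[
\bra=\ra\,\theta_{M,A}^{-1}.
\]
A bimodule morphism commutes with $\theta$ and with $\ra$, so $\Theta_n$ and $\bra$
are natural in $M$.

The inner faces and the degeneracies have the form $\id_M\ot\varphi$, where
$\varphi$ is a morphism of comodules (Section \ref{modules}). They therefore
commute with $\Theta$.

For $\tilde d_0=\bra\ot\id$, apply Lemma \ref{theta}(a) to $A\ot A^{\ot(n-1)}$:
\[
\tilde d_0\Theta_n
=(\bra\,\theta_{M,A}\ot\id)\,\theta_{M\ot A,A^{\ot(n-1)}}
=(\ra\ot\id)\,\theta_{M\ot A,A^{\ot(n-1)}}
=\Theta_{n-1}d_0.
\]
The last step is naturality for the morphism of left modules $\ra:M\ot A\to M$.

For $\tilde d_n=\id\ot\e$, apply Lemma \ref{theta}(a) to $A^{\ot(n-1)}\ot A$ and
use (\ref{units}):
\[
\tilde d_n\Theta_n
=(\Theta_{n-1}\ot\e)\,\theta_{C_{n-1},A}
=\Theta_{n-1}\,\rho_{C_{n-1}}
=\Theta_{n-1}d_n.
\]

So $\Theta$ intertwines all faces and degeneracies. The identities
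$d_0d_0=d_0d_1$ on $C_2$ and $d_0s_0=\id$ on $C_0$ are the axioms for the action
$\ra$. Conjugating them by $\Theta$ gives $\bra(\bra\ot\id)=\bra(\id\ot\mu)$ and
$\bra(\id\ot\eta)=\id$. Thus $R(M)$ is a right module, and $\Theta$ is an
isomorphism onto the simplicial object $B_*(R(M))$.

Finally let $\C=\C(H)$, and forget the coactions of $H$. The complex $B_*(A)$,
augmented by $\e$, is the bar resolution of $\bC$ by the free left modules
$A\ot A^{\ot n}$; it is contracted by $c\mapsto1\ot c$. Since
$B_*(R(M))=R(M)\ot_AB_*(A)$, its homology is $\Tor_*^A(R(M),\bC)$.
\end{proof}

\begin{remark}\label{compare}
From (\ref{rhoXY}), (\ref{hex}) and naturality one gets
\[
\theta_{M\ot Y,A}=(\id\ot\Psi_{Y,A}^{-1})(\theta_{M,A}\ot\id_Y)(\id\ot\Psi_{Y,A}).
\]
For $V=A^{\ot n}$ and $W=A$, Lemma \ref{theta}(a) therefore becomes the recursion
that defines the maps $\xi'_n$ of \cite{hk}. Hence $\Theta_n=\xi'_n$, and the two
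proofs produce the same isomorphism.
\end{remark}

\begin{remark}
The proof does not use the invertibility of $\sigma$. Nor does it assume that
$C_*(A,M)$ is simplicial: this follows by transport from $B_*(R(M))$.
\end{remark}

\section{Examples}\label{examples}

\subsection{Ordinary Hopf algebras}

For vector spaces with the flip, $\sigma$ is an algebra automorphism. In Sweedler's
notation, $m\btl a=\sigma(S^{-1}a_{(1)})\,m\,a_{(2)}$ and
\[
\Theta_n(m\ot a^1\ot\cdots\ot a^n)
=\sigma(a^1_{(1)}\cdots a^n_{(1)})\,m\ot a^1_{(2)}\ot\cdots\ot a^n_{(2)}.
\]
Up to conventions and the twist by $\sigma$, this is the classical formula of
\cite[Proposition 2.1]{bichon}.

\subsection{The braided line}

As in \cite[Section 5.1]{hk}, take $M=A=\bC[x]$ with $x$ primitive,
$\Psi(x^i\ot x^j)=q^{ij}x^j\ot x^i$ and $\sigma(x)=\lambda x$. Then
$\theta_{A,A}(x^i\ot x)=x^i\ot x+\lambda q^ix^{i+1}\ot1$. The relation
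$\bra\,\theta_{A,A}=\mu$ now gives $x^i\btl x=(1-\lambda q^i)x^{i+1}$. The trivial
module has the resolution $A\to A$ given by multiplication by $x$. So
$H_1^{\Psi,\sigma}(A,A)$ and $H_0^{\Psi,\sigma}(A,A)$ are the kernel and cokernel
of $a\mapsto a\btl x$, and the higher groups vanish, in agreement with \cite{hk}.

\subsection{Braided $SL(2)$}

Naturality in $M$ has a consequence for the braided group $B$ of
\cite[Section 6.2]{hk}, whose generators are $u,x,y,z$. The quantum trace $t=u+z$
is central in $B$ and invariant under the adjoint coaction. Multiplication by $t$
is therefore a bimodule morphism in $\C(H)$, and commutes with $\bra$. The proof of
\cite[Theorem 6.5]{hk} identifies $H_3^{\Psi,\sigma}(B,B)$ with
\[
\{a\in B : a\btl x=a\btl y=a\btl(u-1)=0\}
\]
and shows that $1$ lies in this space. The space then contains all powers of $t$,
which are linearly independent. It is thus infinite dimensional, rather than one
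dimensional as stated there. Indeed, the formula for $u^jz^k\btl y$ in that proof
gives $u\btl y=(1-q^2)y=-z\btl y$, so $t\btl y=0$. The conclusion of \cite{hk} that
the homology does not vanish in degree three is unaffected.

\end{document}
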